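# A Short Proof of Almost Optimal Scaling for Reed-Muller Codes on the BEC and BSC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a binary linear code with few codewords of weight below $W$. Hassani, Kudekar, Ordentlich, Polyanskiy and Urbanke showed that its block-MAP error probability rises from near zero to near one in a window of width $O(1/\sqrt W)$. For Reed-Muller codes of length $N$ this gives width $O(N^{-1/2+\kappa})$ for every $\kappa>0$. We give one short proof for both the erasure and the symmetric channel. It includes a proof of the underlying isoperimetric inequality and yields better constants. On the symmetric channel the printed statement needs a correction, which we make and show to be necessary. We also give a second proof of the Reed-Muller width bound that uses no isoperimetry.

## I. Introduction

Let a binary linear code of length $N$ and minimum distance $d_{\min}$ be used on the binary erasure channel (BEC) or the binary symmetric channel (BSC). Building on Margulis [3] and Talagrand [5], Tillich and Zémor [2] proved that its block error probability has a transition of width $O(1/\sqrt{d_{\min}})$; see [7] for larger alphabets. Hassani et al. [1] replaced $d_{\min}$ by any $W$ such that codewords of weight below $W$ are rare enough. For Reed-Muller (RM) codes of constant rate, this brings the width within a factor $N^\kappa$ of the optimal $N^{-1/2}$.

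The proof in [1] quotes the isoperimetric inequality of [2], splits the boundary of the error set by codeword weight, and bounds the measure of the light part. It then distinguishes two cases according to the size of the resulting error term. The BSC is treated by analogy.

We keep the Margulis–Russo formula and the distinction between light and heavy codewords, and simplify the argument in three places.

- One pointwise inequality, (4) below, accounts for the light codewords on both channels.
- Its error term is an exact derivative. We can therefore compare directly with the Gaussian curve, with no case analysis on the size of the error and no loss in the constant.
- The isoperimetric inequality is proved in a few lines, by differentiating in the bias. Thus the main theorems need only calculus and elementary probability. The inequality is due to [2] and the induction follows [5], [6], [2]; we claim no priority for this part.

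As in [1], only the width of the transition is at issue. The results of [9], [10] on its location are not used.

Section IV is independent of the main proof. It obtains the RM width bound from the Efron–Stein inequality, without isoperimetry or a differential inequality.

## II. Preliminaries

**Linear Codes.** Let $\mathcal C$ be a binary linear code of length $N$ and dimension $K\ge1$. We identify binary vectors with their supports, and $x$ always denotes a nonzero codeword. Let $A(w)$ be the number of codewords of weight $w$, and put
$$A(W,z)=\sum_{1\le w\le W}A(w)z^w .$$

**Channels and Block-MAP Decoding.** Let $e$ be the set of erased or flipped positions. It contains each position independently with probability $\epsilon$. We say that $x$ *causes an error* if $x\subseteq e$ on the BEC, or if $|e\cap x|>|x|/2$ on the BSC. Let $P_x(\epsilon)$ be the probability of this event, and let $P(\epsilon)=P_{\rm MAP}(\epsilon)$ be the probability that some $x$ causes an error. These are the error events used in the proofs of [1]; ties are discussed in Remark 2.

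The functions $P$ and $P_x$ are polynomials that increase from $0$ to $1$ on $[0,1]$. Define $\epsilon^*$ by $P(\epsilon^*)=\frac12$. We have
$$P_x(\epsilon)\le Z(\epsilon)^{|x|}, \tag{1}$$
where $Z$ is the Bhattacharyya parameter. On the BEC, $Z(\epsilon)=\epsilon$ and equality holds. On the BSC, $Z(\epsilon)=2\sqrt{\epsilon(1-\epsilon)}$ for $\epsilon\le\frac12$, because each of the at most $2^{|x|}$ bad patterns on $x$ has probability at most $(\epsilon(1-\epsilon))^{|x|/2}$. For a BSC with $\epsilon>\frac12$ we set $Z(\epsilon)=1$.

**Increasing Sets.** For $0<p<1$, let $\mu_p$ be the Bernoulli$(p)$ product measure on $\{0,1\}^N$, with expectation $\mathbb E$. Let $\Omega\subseteq\{0,1\}^N$ be increasing. A position $i$ is *pivotal* at $\omega$ if $\omega\in\Omega$ and $\omega\setminus\{i\}\notin\Omega$. Let $h_\Omega(\omega)$ count the pivotal positions. The Margulis–Russo formula [3], [4] is
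$$p\,\frac{d}{dp}\mu_p(\Omega)=\mathbb E\,h_\Omega . \tag{2}$$
To see it, give each position its own bias $p_i$. The measure of $\Omega$ is affine in $p_i$, and $p_i$ times its slope is the probability that $i$ is pivotal.

**Isoperimetry.** Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function. Put $\gamma=\phi\circ\Phi^{-1}$, with $\gamma(0)=\gamma(1)=0$. Then $\gamma'=-\Phi^{-1}$ and $\gamma''=-1/\gamma$. The function $\gamma$ is symmetric about $\frac12$ and increasing on $[0,\frac12]$. Write
$$c=\sqrt{2\ln(1/p)} .$$

**Lemma 1.** *For $0\le a\le b\le1$,*
$$\gamma\big((1-p)a+pb\big)\le(1-p)\gamma(a)+p\sqrt{\gamma(b)^2+c^2(b-a)^2}.$$

*Proof.* By continuity we may assume $0<a\le b<1$. Put
$$g(r)=\gamma\big(a+r(b-a)\big)-(1-r)\gamma(a),\qquad u(r)=g(r)/r .$$
From $\gamma''=-1/\gamma$ and $\gamma(a)\ge0$ we get $g''\le0$ and $g\,|g''|\le(b-a)^2$ on $[0,1]$. Since $g(0)=0$,
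$$-r^2u'(r)=g(r)-rg'(r)=\int_0^r s\,|g''(s)|\,ds .$$
So $u$ is nonincreasing, which gives $s\,u(r)\le g(s)$ for $s\le r$. Multiplying the last display by $u(r)$ therefore yields
$$-r^2u(r)u'(r)\le\int_0^r g(s)\,|g''(s)|\,ds\le r(b-a)^2 .$$
Thus $-(u^2)'\le2(b-a)^2/r$. Integrating from $p$ to $1$ gives $u(p)^2\le\gamma(b)^2+c^2(b-a)^2$, and the lemma follows. ∎

**Lemma 2** (Tillich–Zémor [2]). *Every increasing set $\Omega$ satisfies $\gamma(\mu_p(\Omega))\le c\,\mathbb E\sqrt{h_\Omega}$.*

*Proof.* We use induction on $N$. For $N=0$ both sides vanish. For $N\ge1$, fixing the last coordinate gives increasing sets $\Omega_0\subseteq\Omega_1$, of measures $a\le b$. Let $\chi$ be the indicator of $\Omega_1\setminus\Omega_0$. Then $h_\Omega(\cdot,0)=h_{\Omega_0}$ and $h_\Omega(\cdot,1)=h_{\Omega_1}+\chi^2$. By convexity of the Euclidean norm,
$$\mathbb E\sqrt{h_\Omega}\ \ge\ (1-p)\,\mathbb E\sqrt{h_{\Omega_0}}+p\sqrt{\big(\mathbb E\sqrt{h_{\Omega_1}}\big)^2+(b-a)^2}.$$
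Multiply by $c$, and apply the induction hypothesis and then Lemma 1. ∎

## III. Main Statement

Fix $1\le W\le N$.

**Theorem 1** (BEC). *Let $t(\epsilon)=\sqrt{2W}\,\big(\sqrt{-\ln\epsilon^*}-\sqrt{-\ln\epsilon}\,\big)$. Then*
$$P(\epsilon)\le\Phi(t(\epsilon))+\sqrt{W\ln(\epsilon^*/\epsilon)}\;A(W,\epsilon^*)\qquad(0<\epsilon<\epsilon^*),$$
$$P(\epsilon)\ge\Phi(t(\epsilon))-\sqrt{W\ln(\epsilon/\epsilon^*)}\;A(W,\epsilon)\qquad(\epsilon^*<\epsilon<1).$$

**Theorem 2** (BSC). *Let $t(\epsilon)=\sqrt{W}\,\big(\sqrt{-\ln(1-\epsilon)}-\sqrt{-\ln(1-\epsilon^*)}\,\big)$. Then*
$$P(\epsilon)\le\Phi(t(\epsilon))+\sqrt W\,A(W,Z(\epsilon^*))\qquad(0<\epsilon<\epsilon^*),$$
$$P(\epsilon)\ge\Phi(t(\epsilon))-\sqrt W\,A(W,Z(\epsilon))\qquad(\epsilon^*<\epsilon<1).$$

Theorem 1 implies [1, Theorem 2], which has $t/\sqrt2$ in place of $t$ and the larger prefactor $2\sqrt{-W\log\min(\epsilon,\epsilon^*)}$.

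Theorem 2 is a corrected form of [1, Theorem 3], with better constants. The printed statement has $\Phi(-t/2)$. Read literally, it follows from the monotonicity of $P$, since $\frac12$ lies between $P(\epsilon)$ and $\Phi(-t(\epsilon)/2)$. The intended term is evidently $\Phi(t/2)$. With that sign, however, the printed error term, which has $\epsilon$ in place of $Z(\epsilon)$, is too small. Remark 1 gives a counterexample.

**Fast Transition for RM Codes.** For $0<\delta<\frac12$, define $\epsilon_1$ and $\epsilon_2$ by $P(\epsilon_1)=\delta$ and $P(\epsilon_2)=1-\delta$.

**Corollary 1.** *Fix $\delta,\kappa\in(0,\frac12)$. For RM codes whose rates tend to $\rho\in(0,1)$, we have $\epsilon_2-\epsilon_1=O(N^{-1/2+\kappa})$ on both channels.*

*Proof.* Take $W=N^{1-2\kappa}$. Like [1], we use the weight estimate established in [8, proof of Lemma 4]: for these codes, $A(W,z)\to0$ for every fixed $z\in(0,1)$. Now $A(W,z)\le z^{d_{\min}/2}A(W,\sqrt z)$ and $d_{\min}=N^{1/2+o(1)}$. Hence $A(W,z)$ decays faster than every power of $N$.

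Next, there is a fixed $\bar\epsilon$ with $Z(\bar\epsilon)<1$ and $P(\bar\epsilon)\to1$. On the BEC take $1-\rho<\bar\epsilon<1$, since any set of more than $N-K$ positions contains a nonzero codeword. On the BSC take $\frac{1-\rho}{2-\rho}<\bar\epsilon<\frac12$. With probability tending to one, the codeword that agrees with $e$ on a fixed information set is at distance at most $(1-\rho)(1-\bar\epsilon)N+o(N)<|e|$ from $e$, and so causes an error. Thus $\epsilon_2<\bar\epsilon$ for large $N$, and
$$N^2A(W,Z(\epsilon_2))\to0 . \tag{3}$$

Also $\epsilon_1\ge\delta/N$, because $P(\epsilon)\le N\epsilon$. So the error terms of Theorems 1 and 2 tend to zero at $\epsilon_1$ and $\epsilon_2$, which forces $t(\epsilon_2)-t(\epsilon_1)=O(1)$. Direct differentiation gives $t'\ge\sqrt{W/2}$, and the corollary follows. ∎

*Proof of Theorems 1 and 2.* We treat the channels together, using the following notation.

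| Channel | $\omega$ | $p$ | $\theta$ | $\Omega$ |
|---|---|---|---|---|
| BEC | erased positions | $\epsilon$ | $1$ | $\bigcup_x\Omega_x$ |
| BSC | unflipped positions | $1-\epsilon$ | $1/2$ | $\bigcap_x\Omega_x$ |

Here $\Omega_x=\{\omega:|\omega\cap x|\ge\theta|x|\}$. Write $h=h_\Omega$ and $h_x=h_{\Omega_x}$, and note that $h_x$ is either $0$ or $\lceil\theta|x|\rceil$. The measures of $\Omega$ and $\Omega_x$ are $P$ and $P_x$ on the BEC, and $1-P$ and $1-P_x$ on the BSC. In both cases (2) gives
$$\mathbb E h=pP',\qquad \mathbb E h_x=pP_x',$$
where primes denote derivatives in $\epsilon$.

*Step 1: a pointwise inequality.* If $h(\omega)>0$, then the pivotal set of $\Omega$ at $\omega$ is the union of the pivotal sets of the $\Omega_x$. On the BSC this is immediate, since $\Omega$ is an intersection. On the BEC it holds because $\omega$ contains exactly one nonzero codeword, as observed in [2]. Indeed, two such codewords would both contain a pivotal position $i$, and their sum would then lie in $\omega\setminus\{i\}$.

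It follows that, at every $\omega$,
$$\sqrt{\theta Wh}\ \le\ h+\sum_{|x|<W}\sqrt{W/|x|}\;h_x . \tag{4}$$
This is clear unless $0<h<\theta W$. In that range, every $x$ with $h_x>0$ satisfies $\theta|x|\le h_x\le h<\theta W$, so
$$\sqrt h\le\sum_x\frac{h_x}{\sqrt h}\le\sum_{|x|<W}\frac{h_x}{\sqrt{\theta|x|}} .$$

*Step 2: comparison with the Gaussian curve.* Define the nondecreasing function
$$R(\epsilon)=\sum_{|x|<W}\sqrt{W/|x|}\;P_x(\epsilon).$$
On both channels, $t'=\sqrt{\theta W}/(pc)$. Taking expectations in (4) and applying Lemma 2 gives
$$t'\,\gamma(P)\le P'+R' .$$
The curve $G=\Phi\circ t$ satisfies $G'=t'\gamma(G)$ and $G(\epsilon^*)=P(\epsilon^*)=\frac12$. Wherever $P$ lies between $\frac12$ and $G$, we have $\gamma(G)\le\gamma(P)$, and therefore
$$(G-P)'\le R' . \tag{5}$$

For $\epsilon>\epsilon^*$, let $\epsilon_0$ be the last point of $[\epsilon^*,\epsilon]$ at which $P\ge G$. Then $\frac12\le P<G$ on $(\epsilon_0,\epsilon]$, and integrating (5) over this interval gives
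$$P(\epsilon)\ge G(\epsilon)-\big(R(\epsilon)-R(\epsilon^*)\big). \tag{6}$$
For $\epsilon<\epsilon^*$, integrate instead from $\epsilon$ to the first point of $[\epsilon,\epsilon^*]$ at which $P\le G$. This gives
$$P(\epsilon)\le G(\epsilon)+\big(R(\epsilon^*)-R(\epsilon)\big). \tag{7}$$

*Step 3: the error term.* Let $0<\alpha<\beta<1$. On the BSC, (1) gives
$$R(\beta)-R(\alpha)\le R(\beta)\le\sqrt W\,A(W,Z(\beta)).$$
On the BEC, the inequality $1-e^{-y}\le\min(1,y)\le\sqrt y$ gives $\beta^w-\alpha^w\le\beta^w\sqrt{w\ln(\beta/\alpha)}$. Hence
$$R(\beta)-R(\alpha)\le\sqrt{W\ln(\beta/\alpha)}\;A(W,\beta).$$
Substituting these bounds in (6) and (7) proves both theorems. ∎

For $W=d_{\min}$ we have $R=0$, so (6) and (7) also recover the threshold bounds of [2].

**Remark 1** (the correction on the BSC is needed). Let $d$ be odd, and take the direct sum of $m=2^d$ repetition codes of length $d$. Then $P=1-(1-\pi)^m$, where $\pi(\epsilon)=\Pr\{\mathrm{Bin}(d,\epsilon)>d/2\}$. As $d\to\infty$ we have $\pi(\epsilon)^{1/d}\to Z(\epsilon)$, so $\epsilon^*$ tends to the root $0.066\ldots$ of $Z(\epsilon)=\frac12$.

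Put $W=d^5$ and $\epsilon=(1-d^{-2})\epsilon^*$. Then $t(\epsilon)\to-\infty$, and $A(W,\epsilon^*)\le(1+(\epsilon^*)^d)^m-1$ is exponentially small in $d$. So the upper bound of [1, Theorem 3] with only its sign repaired,
$$\Phi(t(\epsilon)/2)+4\sqrt{-W\log\epsilon}\;A(W,\epsilon^*),$$
tends to zero. But $\pi(\epsilon)\ge(\epsilon/\epsilon^*)^d\pi(\epsilon^*)\ge(1-1/d)\pi(\epsilon^*)$. Since $P$ is a concave function of $\pi$ that vanishes at zero, $P(\epsilon)\ge(1-1/d)/2$. That bound is therefore false.

**Remark 2** (ties). On the BEC an ambiguous output counts as an error, as in [1], where $P_{\rm MAP}(1)=1$. On the BSC with $\epsilon\le\frac12$, Theorem 2 and Corollary 1 also hold for the exact error probability of a decoder that must break ties.

For a uniform codeword, this probability does not depend on the tie-breaking rule. So choose as coset leader the lexicographically largest word of least weight. Let $x'=x$ if $|x|$ is odd, and let $x'$ be $x$ without its first position if $|x|$ is even. Decoding succeeds exactly when $|\omega\cap x'|\ge|x|/2$ for all $x$. With this condition as the definition of $\Omega_x$, we still have (1) and $h_x\in\{0,\lceil|x|/2\rceil\}$, so the proofs are unchanged.

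## IV. Estimating the Width via the Efron–Stein Inequality

If one wants only Corollary 1, the Gaussian curve can be avoided. The Efron–Stein inequality [11], in the form stated in [12], is the following. If $S$ is a bounded function of independent variables $U_1,\dots,U_N$, and each $S_i$ is a function of the variables other than $U_i$, then
$$\operatorname{Var}S\le\mathbb E\sum_i(S_i-S)^2 .$$
We apply it to the noise level at which decoding first fails. Boucheron and Thomas [12] combine this inequality with exponential spacings to treat order statistics. Aldous [13] uses a related waiting-time bound for increasing set-valued processes.

**Theorem 3.** *On either channel, for $W\ge2$,*
$$(\epsilon_2-\epsilon_1)^2\le\frac2\delta\left(\frac{32}{W}+W\,A(W,Z(\epsilon_2))\right).$$

Together with (3), whose proof does not use Theorems 1 and 2, this proves Corollary 1 again.

*Proof.* Let the $U_i$ be independent and uniform on $[0,1]$, and let the noise at level $\epsilon$ be $\{i:U_i\le\epsilon\}$. Let $T$ be the least level at which an error occurs, so that $\Pr\{T\le\epsilon\}=P(\epsilon)$. Let $X$ be the lexicographically first codeword that causes an error at level $T$. Let $T_i$ be the value of $T$ when $U_i$ is replaced by $1$. Then $T_i\ge T$, with equality for $i\notin X$.

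Suppose $|X|\ge3$. We claim that all the differences $T_i-T$ are bounded by a variable $\Delta$ which, given $X$, is exponential with rate at least $|X|/4$.

On the BEC, lower the level as $\epsilon=e^{-\tau}$, so that each erased position is revealed at rate one. The codewords contained in the erased set form a subspace, and each revelation lowers its dimension by at most one. Let $\sigma$ be the first time at which the dimension is one. The subspace is then $\{0,X\}$. It survives for a further exponential time $\Delta$ of rate $|X|$, and $T=e^{-\sigma-\Delta}$. Before time $\sigma$, one extra revelation cannot make the subspace trivial. Hence $T_i\le e^{-\sigma}\le T+\Delta$.

On the BSC, raise the level as $\epsilon=1-e^{-\tau}$, so that each unflipped position flips at rate one. At level $T$, the word $X$ has $\lceil|X|/2\rceil-1\ge|X|/4$ unflipped positions. Let $\Delta$ be the time until one of them flips. From then on, $X$ causes an error even if any one flip is undone. Hence $T_i\le T+\Delta$, and the claim is proved.

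It follows that $\mathbb E\big[\sum_i(T_i-T)^2\mid X\big]\le32/|X|$ when $|X|\ge3$. Now take $S=\min(T,\epsilon_2)$ and $S_i=\min(T_i,\epsilon_2)$. The event $|X|>W$ contributes at most $32/W$ to $\mathbb E\sum_i(S_i-S)^2$. When $|X|\le W$, the sum is at most $W$, and it vanishes unless $X$ causes an error at level $\epsilon_2$. By (1) and the union bound,
$$\operatorname{Var}S\le\frac{32}W+W\,A(W,Z(\epsilon_2)).$$
Finally, the events $S\le\epsilon_1$ and $S=\epsilon_2$ each have probability $\delta$, so $\operatorname{Var}S\ge\delta(\epsilon_2-\epsilon_1)^2/2$. ∎
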